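# Pattern Matching under Weighted Edit Distance without Dynamic Puzzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalampopoulos, Kociumaka, and Wellnitz (2025) showed how to find the weighted $k$-error occurrences of a length-$m$ pattern in a text of length $n<\frac32m+k$ in the PILLAR model. Their algorithm takes $O(k^4\log^2(mk))$ time for arbitrary weights and $\tilde O(k^{3.5}W^4)$ time for integer metrics bounded by $W$. We give a short proof of both bounds and lower $W^4$ to $W^{1.5}$. The main observation is that distant errors of the pattern and of the text can be processed in either order. Static range products of Monge matrices then replace dynamic puzzle matching.

## 1 Introduction

When a text is searched for a misspelled word or a mutated gene, some errors are more plausible than others. This is modeled by a weight function $w$. Substituting $b$ for $a$ costs $w(a,b)$, deleting $a$ costs $w(a,\varepsilon)$, and inserting $b$ costs $w(\varepsilon,b)$. The function is *normalized* if $w(a,a)=0$ and all other values are at least $1$. We write $\mathrm{ed}^w(X,Y)$ for the least cost of an alignment of $X$ with $Y$.

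> **Pattern Matching with Weighted Edits (PMwWE).**
> *Input:* A pattern $P$ of length $m$, a text $T$ of length $n$, an integer $k>0$, and an oracle for a normalized $w$.
> *Output:* $\mathrm{Occ}^w_k(P,T)=\{x:\mathrm{dist}(x)\le k\}$, where $\mathrm{dist}(x)=\min_y\mathrm{ed}^w(P,T[x..y))$.

For unit costs, the $O(nm)$ bound of Sellers [Sel80] was followed by $O(nk)$ [LV89], $O(n+k^4n/m)$ [CH02, CKW20], $\tilde O(n+k^{3.5}n/m)$ [CKW22], and $\tilde O(n+k^3n/m)$ [Koc26]. For weights, the best known bounds are those of [CKW25].

The central theorem of [CKW25] is its PILLAR-model result, from which its bounds for small $k$ follow in all settings. Its proof develops fern matrices, an extension of dynamic puzzle matching, and weighted locked fragments. It also calls the algorithms of [CKW22, CKW23, GK25]. This suggests a question.

> *How much of this machinery does PMwWE need?*

We prove the theorem without any of it.

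**Main Theorem.** *If $n<\frac32m+k$, then $\mathrm{Occ}^w_k(P,T)$ can be computed in the PILLAR model, as a union of disjoint arithmetic progressions, in time*

- *$O(k^4\log^2(mk))$ for every normalized $w$;*
- *$O(k^{3.5}W^{1.5}\log^2(mk))$ if $w$ is a metric with values in $\{0,\dots,W\}$.*

We use three classical algorithms (Facts 3.1–3.3) and two unit-cost facts from [CKW20] (Facts 8.1 and 8.2), on which [CKW25] also builds.

Several ideas come from earlier work.

- The dyadic use of Klein's structure in Lemma 4.1 is from [CKW25].
- The bound of Lemma 5.1 is due to [CKW23] for one pair of strings, and to [CKW25] in general. Our clusters and cores are modeled on the locked fragments of [CKW20].
- Lemma 5.2 adapts Wang's algorithm [Wan26] to many starting positions.
- Moving error-free periods, and separating heavy from light shifts, go back to [CKW22, CKW25]. The term *rail* is from [Koc26].
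- The voting argument in Section 8 is from [CH02, CKW20].

To our knowledge, the reordering in Lemma 6.5 and the proofs of Lemmas 5.1 and 7.1 are new.

### Future Directions and Open Problems

It remains open whether the exponent $4$ can be lowered for arbitrary weights, and whether the exponent $3$ of [Koc26] extends to small integer metrics.

## 2 Technical Overview

**Verification.** We start from a unit-cost alignment and grow an interval around each of its edits. Each step either raises the optimal cost inside the interval by $1$, or shows that a local optimum rejoins the unit-cost alignment at both ends. After $O(k)$ steps, the local optima join into a global one.

**The periodic case.** Suppose that $P$ and $T$ are close to powers of a string $Q$. Away from their errors, some optimal alignment follows a *rail*, on which the copies of $Q$ match exactly. An isolated group of errors only moves the alignment to another rail, at a price that depends on the displacement alone. Such moves commute. We can therefore apply all isolated groups of $P$ with one precomputed product, and those of $T$ with another. Work is needed only where groups of the two strings meet.

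**Small weights.** With groups of radius $\alpha$ periods, the algorithm takes roughly $k^3\alpha$ time. Radius $k$ is always enough. For small weights, radius about $\sqrt k$ is enough at all but about $k^{1.5}$ shifts, and we verify those separately.

## 3 Preliminaries

**Strings.** For a string $Q$ of length $q$, let $Q^\infty$ be its repetition in both directions. If $Q$ is primitive, a length-$q$ substring of $Q^\infty$ recurs only at distances divisible by $q$. We write $\mathrm{ed}$ and $\mathrm{Occ}_k$ for unit costs, and $\mathrm{ed}(X,{}^*Q^*)$ for the least edit distance from $X$ to a substring of $Q^\infty$. Normalization gives $\mathrm{Occ}^w_k\subseteq\mathrm{Occ}_k$.

**Alignment graphs.** Alignments of $X$ with $Y$ are paths in the usual grid. Its vertical, horizontal, and diagonal edges are deletions, insertions, and substitutions or matches. Suppose that all weights are at most $W$. Editing one character requires changing only the edge at that character, so
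$$\text{one edit to }X\text{ or }Y\text{ changes }\mathrm{ed}^w(X,Y)\text{ by at most }W.\tag{3.1}$$

**Monge matrices.** A matrix is *Monge* if $A[i,j]+A[i',j']\le A[i,j']+A[i',j]$ whenever $i<i'$ and $j<j'$. Submatrices and $(\min,+)$-products of Monge matrices are Monge. All products below are $(\min,+)$-products.

**Fact 3.1** ([SMAWK87]). *A $p\times p$ Monge matrix can be multiplied by a vector with $O(p)$ operations and entry queries. Two such matrices can thus be multiplied with $O(p^2)$.*

**Fact 3.2** ([Kle05]). *A directed planar graph of size $N$ with nonnegative weights can be preprocessed in $O(N\log N)$ time so that any distance from or to a vertex of the outer face is returned in $O(\log N)$ time.*

**The model.** The PILLAR model [CKW20] is a real RAM with the following unit-time operations on fragments: extraction, length, character access, longest common prefix and suffix, and listing the exact occurrences of a fragment in one at most twice as long (as an arithmetic progression). Logarithms are taken to be at least $1$.

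**Fact 3.3** ([LV88]). *In $O(d^2)$ time, one can list the edits of a unit-cost alignment with at most $d$ edits, or report that none exists.*

## 4 Toolbox for Monge Matrices and Breaks

Throughout, set $D=20k$.

### 4.1 Frames and Walks

A *frame* is a pair of strings cut into possibly empty *cells*, $X=X_0\cdots X_{L-1}$ and $Y=\cdots Y_{-1}Y_0Y_1\cdots$. Let $Y_u$ begin at position $t(u)$. In all our frames, only $O(k)$ cells are not single characters, and these have total length $O(k)$.

A *walk* is an alignment of $X$ with a fragment of $Y$, split at the cell boundaries of $X$. At *cut* $u$ it is at some position $t(u)+i_u$ of $Y$, and $i_u$ is its *offset*. In *row* $u$ it pays for aligning $X_u$ with $Y[t(u)+i_u..t(u+1)+i_{u+1})$. Comparing lengths gives
$$|i_{u+1}-i_u|\le(\text{payment in row }u)+\big||X_u|-|Y_u|\big|.\tag{4.1}$$

The *context* of row $u$ is $Y[t(u)-D..t(u+1)+D)$. Two rows are *equal* if they have the same cell $X_u$ and the same context.

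For each row, take the alignment graph of its cell and its context, and give each horizontal edge a reverse edge of cost $k+1$. For each cut, add one vertex per offset in $[-D..D]$. Join it by zero-cost edges from its position in the row above and to its position in the row below. The *matrix* of rows $[a..b)$ holds the distances from cut $a$ to cut $b$.

All entries are finite. The graph of these rows is planar with both cuts on its outer face, so exchanging crossing paths shows that the matrix is Monge. Matrices of consecutive intervals multiply. Entries of value at most $k$ use no reverse edge, so they are exactly the optimal costs, up to $k$, of walks with offsets in $[-D..D]$. Dynamic programming applies a single row to a vector in $O(k(1+|X_u|))$ time.

A *run* is an interval of rows that repeat with a period $O(k)$. In particular, any $O(k)$ consecutive rows form a run.

**Lemma 4.1.** *An interval of $(mk)^{O(1)}$ rows, given as $r$ runs, can be preprocessed in $O(rk^2\log^2(mk))$ time. The matrix of any subinterval can then be applied to a vector in $O(k\log(mk))$ time, and written out in $O(k^2\log(mk))$ time.*

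*Proof.* One period of a run has a graph of size $O(k^2)$. Apply Fact 3.2 to each dyadic interval of its rows, in $O(k^2\log^2k)$ total time. Any interval within the period is a suffix of one dyadic interval followed by a prefix of another. Its matrix is thus a product of two matrices with $O(\log k)$-time access.

Next, store the matrix of the period and its repeated squares, and build a balanced tree of products over the runs. The matrix of any subinterval is now a product of $O(\log(mk))$ stored matrices and $O(1)$ matrices with $O(\log k)$-time access. Use Fact 3.1. ∎

### 4.2 Breaks

From a position of a string $Z$, we search for the *next break*, in either direction, as follows. If the next $2D$ characters have no period at most $D$, they are the break. Otherwise, extend them as far as their smallest period $p$ continues, and add one more character. This takes $O(k)$ time.

Row $u$ is *plain* (for $Z$) if its cell is $Z[u]$ and its context is $Z[u-D..u+D]$.

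**Lemma 4.2.** *Consider a walk with offsets in $[-D..D]$. If it pays less than $1$ in plain rows that span a break, then its offset there is $0$. Moreover, an interval of plain rows within a break, or within an unfinished search, consists of $O(1)$ runs.*

*Proof.* A break has no period $p'\le D$. In the second case of the search, the periodicity lemma would give $p\mid p'$, so the added character would continue the period $p$.

A walk that pays less than $1$ pays nothing and has a constant offset $i$. If $i\ne0$, then $|i|$ is a period of the break, a contradiction.

Finally, all but $O(D)$ rows at the two ends have their contexts inside the periodic part. ∎

## 5 Efficient Solutions for Verifying Occurrences

> **Verify.** Given $k$ consecutive positions $x$ of $T$, return all their values $\mathrm{dist}(x)$ that are at most $k$.

Let $S$ be the fragment of $T$ that begins at the first of these positions and has length $m+2k$, or ends with $T$. It contains all relevant occurrences. We renumber so that $x\in[0..k)$.

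### 5.1 Arbitrary Weights

**Lemma 5.1.** *Verify can be solved in $O(k^3\log^2(mk))$ time.*

*Proof.* An occurrence omits at most $3k$ characters of $S$. So either there is none, or Fact 3.3 aligns $P$ with $S$ using at most $4k$ edits. This alignment cuts $S$ into cells $Y_u$, one for each $X_u=P[u]$. Pad $S$ on both sides with a new symbol whose edits cost $k+1$. By (4.1), walks of cost at most $k$ from our positions have offsets in $[-6k..6k]$.

Call a row *dirty* if it is within distance $D$ of row $0$, of row $m-1$, or of a row with $Y_u\ne P[u]$. The dirty rows form $O(k)$ runs. All other rows are plain for $P$.

**Algorithm.** We maintain disjoint intervals of rows, called *clusters*, together with their matrices. Initially they are the maximal dirty intervals. Let $c(C)$ be the smallest entry of the matrix of $C$. An end of $C$ is *inner* if it is neither cut $0$ nor cut $m$. We call $C$ *locked* if $c(C)$ is attained with offset $0$ at all inner ends.

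To *probe* an inner end, search for the next break in the rows between that end and the neighboring cluster. If the search does not finish there, merge the two clusters and these rows.

1. Keep probing the lower end of the first cluster and appending the break found, until this cluster contains $2k+1$ such breaks or all rows.
2. While some cluster is not locked, probe its inner ends. Unless this causes a merge, append the breaks found.

Any walk of cost at most $k$ from our positions pays at least $\sum_Cc(C)$. We therefore report no occurrences as soon as this sum exceeds $k$.

**Running time.** The sum never decreases, and there are $O(k)$ merges. Suppose that step 2 extends $C$ to $C'$ and that $c(C')<c(C)+1$. A cheapest walk through $C'$ then pays less than $1$ in the new breaks, so $C'$ is locked by Lemma 4.2.

Thus each extension raises the sum by at least $1$ or locks a cluster. A locked cluster changes only through a merge. Hence there are $O(k)$ steps. Each adds $O(1)$ runs and takes $O(k^2\log^2(mk))$ time by Lemma 4.1.

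**Correctness.** Let $c_x$ be the smallest entry for starting offset $x$ in the matrix of the first cluster $C_1$. We claim that
$$\mathrm{dist}(x)=c_x+\sum_{C\ne C_1}c(C)$$
whenever either side is at most $k$. The right side is a lower bound on every walk from $x$ of cost at most $k$.

Conversely, suppose that the right side is at most $k$. If $C_1$ is the only cluster, we are done. Otherwise, take two walks through $C_1$: one of cost $c_x$ that starts at $x$, and one of cost $c(C_1)$ that ends at offset $0$. Each pays in at most $k$ of the $2k+1$ breaks, so both have offset $0$ in a common break.

Exchange their remainders there. Both new walks cost at least $c(C_1)$, so the one from $x$ costs at most $c_x$. It ends at offset $0$. Continue it at offset $0$ between clusters, at no cost, and along the locked optimum inside each cluster. ∎

### 5.2 Metric Integer Weights

**Lemma 5.2.** *If $w$ is a metric with values in $\{0,\dots,W\}$, then Verify can be solved in $O(k^2W)$ time.*

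*Proof.* Here $\mathrm{ed}^w$ is a metric. Put $g(A)=\mathrm{ed}^w(A,\varepsilon)$, so that $|g(A)-g(B)|\le\mathrm{ed}^w(A,B)$. We use the following observation of Wang [Wan26]:
$$g(A)=g(B)\implies\mathrm{ed}^w(U,V)\le\mathrm{ed}^w(UA,VB).\tag{5.1}$$
To see it, split an optimal alignment where it leaves the grid of $U$ and $V$. Up to symmetry, it aligns $U$ with $V'$ and $A$ with $V''B$, where $V=V'V''$. The second part costs at least $g(V'')$, which pays for inserting $V''$.

**Algorithm.** We search the alignment graph of $P$ and $S$ backward. Let $\varphi(i,j)=g(P[i..m))-g(S[j..|S|))$. Each edge changes $\varphi$ by at most its cost. Vertices with the same $\varphi$ are ordered coordinatewise.

For each cost $c\le k$ and each value of $\varphi$, a table keeps the smallest vertex offered so far. An offered vertex is first slid backward along matches, using one longest-common-suffix query. We begin by offering every $(m,j)$ with $j\ge m-k$ at cost $0$. Then, for $c=0,\dots,k$, each vertex stored at cost $c$ offers its predecessors, with the edge cost added. These edges are edits, so the cost grows. Values of $\varphi$ are updated along the edges. The table has $O(k^2W)$ entries.

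For each $x$, we return the least value of $c+g(S[\min(j,x)..\max(j,x)))$ over vertices $(0,j)$ stored at cost $c$. Such vertices have $j\le3k$, so this takes $O(k^2)$ further time.

**Correctness.** By the triangle inequality, the returned value is at least $\mathrm{dist}(x)$. Suppose that $\mathrm{dist}(x)\le k$, and define
$$h(i,j)=\begin{cases}\mathrm{ed}^w(P[0..i),S[x..j))&\text{if }j\ge x,\\ g(P[0..i))+g(S[j..x))&\text{if }j\le x.\end{cases}$$
We have $h(i,j)\ge|\varphi(0,x)-\varphi(i,j)|$, with equality if $j\le x$. Together with (5.1), this shows that moving to a smaller vertex with the same $\varphi$ never increases $h$.

Call a vertex at cost $c$ *useful* if $c+h\le\mathrm{dist}(x)$. One initial vertex is useful, and sliding and replacement preserve usefulness. A stored useful vertex with $i>0$ offers another useful vertex at a larger cost. For $j\le x$, take the deletion edge. For $j>x$, take the last edge of an optimal alignment. Hence some useful vertex $(0,j)$ is stored, and it yields $\mathrm{dist}(x)$. ∎

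## 6 An $\tilde O(k^4)$-time Algorithm for Almost Periodic Patterns

This section and the next prove the following.

**Proposition 6.1.** *Let $n=O(m)$, and let $Q$ be primitive of length $q\le m/8k$. Suppose that we are given alignments of $P$ and $T$ with substrings of $Q^\infty$ that have at most $k$ and $3k$ edits, respectively. Then all $x\in[0..n-m-k]$ with $\mathrm{dist}(x)\le k$ can be computed within the time bounds of the Main Theorem. They are returned as disjoint arithmetic progressions, each with its common value of $\mathrm{dist}$.*

### 6.1 Shifts, Rails, and Blocks

Index $Q^\infty$ so that $P$ is aligned with $Q^\infty[0..L)$. The two alignments cut $P$ and $T$ into cells $P_u$ and $T_v$, one for each position of $Q^\infty$ they cover. Continue $T$ periodically in both directions, which does not affect the requested values. Let $T_v$ begin at position $t(v)$.

The *defect* of a cell is its edit distance from the corresponding character of $Q^\infty$. A cell with positive defect is a *fault*. The defects sum to at most $k$ in $P$ and at most $3k$ in $T$. For the constructions below, we also place *virtual* faults of defect $4k$ at positions $0$ and $L-1$ of $P$, without changing any cell. A position is *dirty* for a string if it is within distance $D$ of one of its faults, and *clean* otherwise.

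Let $\sigma=q\lceil k/q\rceil$. A *shift* is a multiple $s$ of $\sigma$. *Frame $s$* has cells $X_u=P_u$ and $Y_u=T_{u+s}$, and we identify position $v$ of $T$ with row $v-s$. Rows that are clean for both strings are plain for $Q^\infty$. A text position $x$ is *owned* by the largest shift $s$ with $t(s)-8k\le x$.

**Lemma 6.2.** *If $\mathrm{dist}(x)\le k$ and $s$ owns $x$, then $|x-t(s)|\le8k$.*

*Proof.* Let the alignment of $T$ pair $x$ with position $v$. Then $Q^\infty[0..L)$ is within $5k$ edits of a substring starting at $v$. Since $L\ge7kq$, some full period is matched exactly. So $v$ is within $5k$ of a multiple $\ell$ of $q$, and $|x-t(\ell)|\le8k$.

If $\sigma=q$, then $s\ge\ell$, so $x\le t(s)+8k$. Otherwise $\sigma<2k$, and $x<t(s+\sigma)-8k<t(s)$. ∎

By (4.1), the absolute offset changes of a walk sum to at most its cost plus $4k$. Hence a walk of cost at most $2k$ that starts at an offset in $[-9k..9k]$ stays within $[-D..D]$.

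For a multiple $r$ of $q$ in $[-D..D]$, *rail $r$* is the walk that aligns each $P_u$ with $T_{u+s+r}$. In plain rows, it has offset $r$ and pays nothing.

A *block* is an interval of $q$ positions if $q\le D$, and a break of $Q^\infty$ if $q>D$. In the latter case it has length at most $2q$, by the periodicity lemma. Blocks therefore have length $O(\sigma)$. By primitivity and Lemma 4.2, a walk with offsets in $[-D..D]$ satisfies:
$$\text{in a block of plain rows, it follows a rail or pays at least }1.\tag{6.1}$$

### 6.2 Cores and Zones

Fix integers $\lambda\ge0$ and $\alpha\ge1$, both at most $k$, and put $\rho=\alpha+\lambda$. We treat $P$ and $T$ separately.

Each fault of defect $e$ receives $\lambda e$ clean *right blocks* to its right, and all right blocks are disjoint. To find them, scan from left to right with a debt. A maximal dirty interval adds $\lambda$ times its total defect to the debt. While the debt is positive, take the next block. If it is clean, pay one unit. Otherwise, move on to the dirty interval that it meets. *Left blocks* are symmetric.

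- To form the *cores*, take the dirty intervals and the stretches scanned with positive debt. Widen each by $2D$ on both sides, and merge those that intersect.
- An *extended core* is a core with $\alpha+1$ consecutive blocks added on each side.
- To form the *zones*, widen the extended cores by $2D$ on both sides, and merge those that intersect.

The *margins* of a core or zone are its first and last $2D$ positions. They are clean. A core contains the left and right blocks of its faults outside its margins. The margins of a zone avoid the extended cores of its string.

Each string has $O(k)$ cores and zones. Its zones are covered by $O(k)$ intervals of length $O(k)$ and by $O(k\rho)$ blocks or parts of blocks. They have total length $O(k\rho\sigma)$. Likewise, its cores have total length $O(k(\lambda+1)\sigma)$.

### 6.3 Combinatorial Insights

Let $C=[a..b)$ be a core or zone with total defect $e(C)$. Put $a'=a+D$ and $b'=b-D$. For a multiple $\delta$ of $q$, define
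$$f_C(\delta)=\begin{cases}\mathrm{ed}^w\big(P_{a'}\cdots P_{b'-1},\;Q^\infty[a'..b'+\delta)\big)&\text{if }C\text{ belongs to }P,\\ \mathrm{ed}^w\big(Q^\infty[a'..b'-\delta),\;T_{a'}\cdots T_{b'-1}\big)&\text{if }C\text{ belongs to }T.\end{cases}$$
The value is $\infty$ if the substring of $Q^\infty$ would have negative length. Comparing lengths gives
$$|\delta|\le f_C(\delta)+e(C).\tag{6.2}$$

We call $C$ *isolated* at shift $s$ if its rows lie in $[0..L)$ and are clean for the other string. The next lemma says that crossing an isolated $C$ has a price that depends only on the change of rail.

**Lemma 6.3.** *Let $C$ be isolated, and let $r,r'$ be rails.*

1. *The rows of $C$ can be crossed from offset $r$ to offset $r'$ at cost at most $f_C(r'-r)$.*
2. *A walk that follows rail $r$ in the first margin and rail $r'$ in the last margin pays at least $f_C(r'-r)$ in $C$.*

*Proof.* Suppose that $C$ belongs to $P$. Consider the point of rail $r$ at cut $a'$ and the point of rail $r'$ at cut $b'$. The text between them is $Q^\infty[a'+r..b'+r')$.

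Suppose instead that $C$ belongs to $T$. Consider the point of rail $r$ at text position $t(a')$ and the point of rail $r'$ at text position $t(b')$. They lie at cuts $a'-s-r$ and $b'-s-r'$. The pattern between them is $Q^\infty[a'-r..b'-r')$.

In both cases, the two points lie in the margins, where rails are free. Since $q$ divides $r$, the distance between them is $f_C(r'-r)$. ∎

Call a shift *good* if every position $x$ that it owns with $\mathrm{dist}(x)\le k$ has an optimal walk paying at most $\alpha$ outside the cores of both strings.

**Lemma 6.4.** *At a good shift, every such $x$ has an optimal walk that follows rails in all rows outside the extended cores.*

*Proof.* Take the walk from the definition, and a maximal interval of rows outside all cores. These rows are plain. The first and last $\alpha+1$ blocks of the interval belong to extended cores. If they cover the interval, there is nothing to do.

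If $q>D$, the only rail is $0$. By (6.1), the walk follows it in one of the first $\alpha+1$ blocks and in one of the last $\alpha+1$ blocks. Let it follow the rail between these two blocks as well.

If $q\le D$, cut the interval into blocks and a shorter remainder. All these blocks consist of the same rows. The walk pays in at most $\alpha$ of them and follows a rail in each of the others. Remove the free blocks from the walk, and reinsert the same number of free blocks where the first one was. This preserves the cost and the offsets at both ends. All payments now fall within $(\alpha+1)q$ rows of an end. ∎

### 6.4 The Algorithm

**Lemma 6.5.** *The output of Proposition 6.1 for all positions owned by good shifts can be computed in $O(k^3\rho\log^2(mk))$ time.*

*Proof.* **Preprocessing.** We apply Lemma 4.1 to the zones in three frames:

1. the cells of $P$ against $Q^\infty$, on the zones of $P$ restricted to $[0..L)$;
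2. $Q^\infty$ against the cells of $T$, on the zones of $T$;
3. the cells of $T$ against $Q^\infty$, on the zones of $T$, with the arguments of $w$ swapped.

Clean rows are plain in all three frames. By Lemma 4.2, there are $O(k\rho)$ runs in total.

For each zone $C$ other than the first and last zones of $P$, write out the matrix of $[a'..b')$. Use frame 1 for $P$, and frame 3 with negated offsets for $T$. Let $K_C$ be its submatrix on the rails, which is Monge. If $K_C[r,r']\le k$, then $K_C[r,r']\ge f_C(r'-r)$. Conversely, by (4.1), the two are equal if $f_C(r'-r)\le k$ and $|r|\le13k$.

For each string, build a balanced tree of products over its matrices $K_C$. All of this takes $O(k^3\rho\log^2(mk))$ time.

**Evaluating one shift.** Group the zones of both strings into connected components under intersection, and restrict the components to rows $[0..L)$. A component is *crowded* if it has several zones or contains row $0$ or $L-1$. The remaining zones are isolated. They lie in the *quiet* intervals between consecutive crowded components.

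We start with the zero vector at cut $L$ and move up to cut $0$.

- In a crowded component, we apply the matrix of frame $s$. Cut its rows at the ends of zones, and around each fault of $P$ that lies in a zone of $T$. Each such fault is one row, which we apply directly. Every other piece inside a zone of $T$ is an interval of frame 2. Every piece outside the zones of $T$ is an interval of frame 1.
- In a quiet interval, we keep only the entries at rails. We apply the product of the matrices $K_C$ over its zones of $T$, and then the product over its zones of $P$. Each product is a range in one tree. We set all other entries to $k+1$.

A *collision* is a left end of a zone that lies in a zone of the other string, or a fault of $P$ that lies in a zone of $T$. A fault is counted as many times as its defect. Any two intersecting zones give a collision. Thus a shift with $c$ collisions is evaluated in $O((c+1)k\log(mk))$ time.

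**Correctness.** Fix an offset $i\in[-8k..8k]$. The computed entry is the least cost of a *schedule* starting at $i$. A schedule consists of a walk through each crowded component and a change of rail at each isolated zone $C$, priced by $K_C$. In each quiet interval, it visits all zones of $P$ before those of $T$.

For a schedule or walk of cost at most $k$, the absolute offset changes sum to at most $5k$, by (4.1) and (6.2). The offsets therefore stay in $[-13k..13k]$, in whatever order the changes are made.

Given a schedule of cost at most $k$, make its changes of rail in the true order of the zones, and follow rails between zones. By Lemma 6.3(1), this gives a walk of no greater cost.

Conversely, at a good shift, take the optimal walk from Lemma 6.4. It follows rails at the ends of quiet intervals, between their zones, and in the margins of these zones. By Lemma 6.3(2), its changes of rail form a schedule of no greater cost. So the entry equals $\mathrm{dist}(t(s)+i)$ whenever $s$ owns this position and either value is at most $k$.

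**Evaluating all shifts.** There are $O(k)$ left ends and faults, counted with multiplicity. Each lies in a zone of the other string for $O(k\rho)$ shifts, because the $O(k)$ zones have total length $O(k\rho\sigma)$. We list these $O(k^2\rho)$ collisions, sort them by shift, and evaluate every shift that has one.

At a shift without collisions, the computation depends only on which zones of $T$ lie between the first and last zones of $P$. This set changes $O(k)$ times as $s$ grows. Also, $t(s+\sigma)-t(s)=\sigma$ for all but $O(k)$ shifts. The collision-free shifts thus form $O(k^2\rho)$ groups of consecutive shifts, on which the computed vector and the owned offsets are constant.

We evaluate one shift per group. Each owned offset with value at most $k$ gives one progression of difference $\sigma$, which we clip to $[0..n-m-k]$. By Lemma 6.2 nothing is missed, and ownership makes the progressions disjoint. The evaluations take $O(k^3\rho\log(mk))$ time in total. ∎

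*Proof of Proposition 6.1 for arbitrary weights.* Take $\lambda=0$ and $\alpha=k$. Every shift is good, so Lemma 6.5 applies to all of them. ∎

## 7 An $\tilde O(k^{3.5}W^{1.5})$-time Algorithm for Metric Integer Weights

Now take $\lambda=W$. For a shift $s$, define
$$\mu_s=\sum\min\{e(C),e(C')\},$$
where the sum is over all cores $C$ of $P$ and $C'$ of $T$ that intersect at shift $s$. Virtual defects are included in $e(C)$.

**Lemma 7.1.** *If $2W\mu_s\le\alpha$, then $s$ is good.*

*Proof.* Let $s$ own $x$, and let $\pi$ be an optimal walk from $x$ of cost at most $k$. Suppose that it pays $c>0$ outside the cores. We show that $c\le2W\mu_s$.

**Repairing.** In each intersecting pair of cores, discard the one with the smaller defect, or the core of $T$ in case of a tie. Replace the faults of the discarded cores by the characters of $Q^\infty$. This takes at most $\mu_s$ edits.

The remaining cores are disjoint. They include the first and last cores of $P$, whose defects exceed $3k$. All other remaining cores that meet rows $[0..L)$ are now isolated.

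Carry the cut positions of $\pi$ through these edits. By (3.1), we get a walk $\pi'$ for the repaired strings with $\mathrm{cost}(\pi')\le\mathrm{cost}(\pi)+W\mu_s\le2k$. It starts at an offset in $[-9k..9k]$, so it stays within $[-D..D]$. It still pays $c$ outside the original cores.

**Straightening.** Consider a remaining isolated core $C$. If $\pi'$ pays in all its right blocks, it pays at least $We(C)$ in $C$. Then rail $0$ crosses $C$ at no greater cost.

Otherwise, let $y$ be the last cut at which a left or right block of $C$ crossed for free ends. By (6.1), $\pi'$ is on a rail at $y$. If the faults of $C$ after $y$ have total defect $e$, then $\pi'$ pays at least $We$ in their right blocks. Staying on the rail from $y$ to the end of $C$ costs at most $We$, so we do that instead. Symmetrically, we use the left blocks to straighten the part before the first free block.

In both cases, the new crossing follows rails in the margins. By Lemma 6.3(2), there is a $\delta_C$ such that $f_C(\delta_C)$ is at most the payment of $\pi'$ in $C$.

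Since $c>0$, the first and last cores of $P$ are distinct. Because of the virtual faults, the first has at least $4k$ right blocks and the last has at least $4k$ left blocks. In each, one of these blocks is crossed for free. We straighten only the lower end of the first core and the upper end of the last.

**Reassembling.** Follow the straightened walk through the first core. Then stay on the current rail between the remaining cores, and change rail by $\delta_C$ at each isolated core, using Lemma 6.3(1). In the last core, use the straightened walk with its offsets translated by a multiple of $q$. Its cost is unchanged, because the text there is periodic. By (4.1) and (6.2), all offsets used lie in $[-15k..15k]$, so these steps are valid.

The resulting walk starts where $\pi'$ does and costs at most $\mathrm{cost}(\pi')-c$. Undoing the repairs gives a walk from $x$ of cost at most $\mathrm{cost}(\pi)+2W\mu_s-c$. Since $\pi$ is optimal, $c\le2W\mu_s$. ∎

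*Proof of Proposition 6.1 for metric integer weights.* Let $\alpha=\lceil k^{0.5}W^{1.5}\rceil$. If $\alpha>k$, the bound for arbitrary weights is already sufficient. Otherwise $W\le\alpha\le k$.

Cores $C$ and $C'$ intersect for at most $(|C|+|C'|)/\sigma+1$ shifts. Therefore
$$\sum_s\mu_s\le\sum_{C,C'}\Big(\frac{e(C')\,|C|+e(C)\,|C'|}{\sigma}+e(C)e(C')\Big)=O(k^2W).$$

Call $s$ *heavy* if $2W\mu_s>\alpha$. There are $O(k^2W^2/\alpha)$ heavy shifts. We find them by sweeping over the $O(k^2)$ intervals of shifts given by the pairs of cores.

By Lemma 6.2, each heavy shift needs $O(1)$ calls to Lemma 5.2, for a total of $O(k^4W^3/\alpha)$ time. Heavy shifts have collisions, so Lemma 6.5 treats them individually, and we replace its output for them. All other shifts are good by Lemma 7.1 and take $O(k^3\alpha\log^2(mk))$ time in total. Both terms are $O(k^{3.5}W^{1.5}\log^2(mk))$. ∎

## 8 Wrap-up: Arbitrary Patterns

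### 8.1 Reduction to Almost Periodic Patterns

We use two facts about unit costs.

**Fact 8.1** ([CKW20, Lemma 6.4]). *For $1\le k\le m$, one can compute one of the following in $O(k^2)$ time:*

1. *$2k$ disjoint fragments $H_i$ of $P$, each of length $\lfloor m/8k\rfloor$ and with no period at most $m/128k$;*
2. *disjoint fragments $H_i$ of $P$ of total length at least $3m/8$, each of length at least $m/8k$, and primitive strings $Q_i$ with $|Q_i|\le m/128k$ and $\mathrm{ed}(H_i,{}^*Q_i^*)=\lceil8k|H_i|/m\rceil$;*
3. *a primitive string $Q$ with $|Q|\le m/128k$ and $\mathrm{ed}(P,{}^*Q^*)<8k$.*

**Fact 8.2** ([CKW20, Theorem 5.2 and Lemmas 6.1, 6.5, 6.8]). *Let $d\ge1$, $0\le k\le d/2$, and $n<\frac32m+k$. Let $Q$ be primitive with $|Q|\le m/8d$ and $\mathrm{ed}(P,{}^*Q^*)\le d$. In $O(d^2)$ time, one can find $T'=T[a..b)$ with $\mathrm{Occ}_k(P,T)=a+\mathrm{Occ}_k(P,T')$. Unless $|T'|<m-k$, one also obtains alignments of $P$ and $T'$ with substrings of $Q^\infty$ that have at most $d$ and $3d$ edits. If $\mathrm{ed}(P,{}^*Q^*)=d$, then $O(d)$ intervals of length $d$ cover $\mathrm{Occ}_k(P,T)$.*

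**Lemma 8.3.** *Under the assumptions of Fact 8.2, $\mathrm{Occ}^w_k(P,T)$ can be computed within the bounds of the Main Theorem, with $d$ in place of $k$.*

*Proof.* All occurrences start in $[a..b-m+k]$. Apply Proposition 6.1 to $T'$ with threshold $d$. This settles the positions up to $b-m-d$. Handle the other $O(d)$ positions by Verify on $T$, also with threshold $d$. Keep the positions with $\mathrm{dist}\le k$. ∎

*Proof of the Main Theorem.* If $m<8k$, the algorithm of [Sel80] takes $O(k^2)$ time. Otherwise, apply Fact 8.1. In case 3, use Lemma 8.3 with $d=8k$.

In cases 1 and 2, we choose thresholds $k_i$ and compute the sets $\mathrm{Occ}_{k_i}(H_i,T)$. They have two properties:

- each set is covered by $O(k)$ intervals of length $O(k)$;
- every unit-cost $k$-error occurrence of $P$ aligns fragments $H_i$ of total length at least $m/16$ with at most $k_i$ edits each.

In case 1, let $k_i=0$. Each $H_i$ has $O(k)$ exact occurrences, which are found with $O(k)$ PILLAR operations. At least $k$ of the fragments are matched exactly in any occurrence of $P$.

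In case 2, let $k_i=\lfloor4k|H_i|/m\rfloor$ and $d_i=\lceil8k|H_i|/m\rceil$. The fragments that exceed their thresholds have total length at most $m/4$, which gives the second property. Since $d_i\le16k|H_i|/m$, we have $|Q_i|\le|H_i|/8d_i$ and $\sum_id_i\le16k$.

Cover $T$ by $O(m/|H_i|)$ overlapping pieces, each shorter than $\frac32|H_i|+k_i$, so that every occurrence of $H_i$ lies in one piece. Apply Lemma 8.3 to each piece with unit costs. Fact 8.2 gives the first property, and lets us list the $O(d_i^2)$ occurrences in each piece. The total time is
$$O\Big(\sum_i\frac{m}{|H_i|}\,d_i^{3.5}\log^2(mk)\Big)=O\Big(k\sum_id_i^{2.5}\log^2(mk)\Big)=O(k^{3.5}\log^2(mk)).$$

Now split the text positions into intervals of length $k$. Let $H_i$ begin at position $p_i$ of $P$. It gives weight $|H_i|$ to each interval that comes within distance $k$ of $\mathrm{Occ}_{k_i}(H_i,T)-p_i$. By the first property, the total weight is $O(km)$. By the second, an interval containing an occurrence of $P$ receives at least $m/16$.

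So only $O(k)$ intervals can contain occurrences. We process them with Lemma 5.1, or with Lemma 5.2 for integer metrics. ∎

### 8.2 The Standard Setting

PILLAR operations take constant time after linear preprocessing [CKW20, Theorem 7.2]. Covering the text by $O(\lceil n/m\rceil)$ overlapping pieces gives the following.

**Corollary 8.4.** *PMwWE can be solved in $O(n+\lceil n/m\rceil k^4\log^2(mk))$ time. For integer metrics bounded by $W$, it can be solved in $O(n+\lceil n/m\rceil k^{3.5}W^{1.5}\log^2(mk))$ time.*

Lemma 4.1 also yields the remaining main bound of [CKW25]. Here we only restate their argument, and claim no simplification.

**Corollary 8.5.** *PMwWE can be solved in $O((n\log m+m\log^2m)k)$ time.*

*Proof.* If $m\le4D$, use [Sel80]. Otherwise, apply Lemma 4.1 once to $P$ against itself, with the arguments of $w$ swapped. The rows $[D..m-D)$ form $O(m/k)$ runs, so this takes $O(mk\log^2m)$ time.

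For each interval of $k$ starting positions, compute the cells of $S$ as in Lemma 5.1. Use the frame of these cells against $P$, again with swapped arguments. Every relevant occurrence spans rows $[D..m-D)$ with offsets in $[-6k..6k]$. All but $O(k)$ of these rows equal the precomputed ones.

We can therefore carry a vector from cut $m-D$ to cut $D$ with $O(k)$ queries and $O(k^2)$ direct work. Dynamic programming handles the two ends in $O(k^2)$ time. Each interval thus takes $O(k^2\log m)$ time. ∎
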